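# A short proof of the sumset theorem for $U^k(\Phi)$-uniform sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radić proved that if $A_1,\dots,A_k\subset\mathbb N$ are $U^k(\Phi)$-uniform, then there is an infinite set $B$ such that, for every $i\le k$, all sums of $i$ distinct elements of $B$ lie in $A_i$. We give a short, self-contained proof that uses no nilsystems, no structure theorem and no form of Szemerédi's theorem. It also proves the extension due to Hernández and Radić. Combined with Furstenberg's multiple recurrence theorem, it gives the density finite sums theorem.

## 1. Introduction

For $B\subset\mathbb N$, let $B^{\oplus i}$ be the set of sums of $i$ distinct elements of $B$. Let $\Phi=(\Phi_N)$ be a Følner sequence in $\mathbb N$. For a bounded real sequence $\phi$, put $\Delta_h\phi(n)=\phi(n)\phi(n+h)$. The local uniformity seminorm of Host and Kra [HK09] is given by
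$$
\|\phi\|_{U^k(\Phi)}^{2^k}=\lim_{H_1\to\infty}\frac1{H_1}\sum_{h_1=1}^{H_1}\cdots\lim_{H_k\to\infty}\frac1{H_k}\sum_{h_k=1}^{H_k}\ \lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{n\in\Phi_N}\Delta_{h_1}\cdots\Delta_{h_k}\phi(n).
$$
It is defined when every finite product of translates of $\phi$ has an average along $\Phi$. A set $A\subset\mathbb N$ is *$U^k(\Phi)$-uniform* if it has density $\delta>0$ along $\Phi$ and $\|1_A-\delta\|_{U^k(\Phi)}=0$.

**Theorem A.** *Let $k\ge2$, let $A_1,\dots,A_k\subset\mathbb N$ be $U^k(\Phi)$-uniform, and let $\ell_1,\dots,\ell_k$ be distinct positive integers. Then there is an infinite $B\subset\mathbb N$ with $B^{\oplus \ell_i}\subset A_i$ for $i=1,\dots,k$.*

### Previous results

The case $\ell_i=i$ is the main theorem of Radić [R, Theorem 1.1]. For $k=2$ that case is due to Kra, Moreira, Richter and Robertson [KMRR25]. Hernández and Radić [HR, Theorem 1.2] proved Theorem A in general, settling Conjecture 3.26 of [KMRR25].

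Radić's proof quotes the main technical result behind the density finite sums theorem [KMRR26], namely that a certain measure is *progressive*. That result rests on:

- the Host–Kra structure theorem [HK05];
- topological models with continuous maps to the pronilfactors;
- unique ergodicity of orbit closures in nilsystems;
- a strengthening of Furstenberg's multiple recurrence theorem.

The proof in [HR] also uses the structure theorem, together with Hall–Petresco nilmanifolds and new results on their ergodic decompositions. The extension of [KMRR26] to abelian groups in [AJS] uses the structure theory of systems of finite order.

Proofs without higher-order structure theory are known for the weaker patterns $B+C$ (see [KMRR26b]) and $B_1+\dots+B_k$ [LS]. See also [MP] for a model-theoretic treatment of $B_1+\dots+B_k$ and $B^{\oplus2}+t$. I know of no earlier proof of Radić's theorem for general $k$ that avoids structure theory.

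### What is new

The contribution is the proof, which needs none of the four ingredients above and does not even use the Kronecker factor. Its inputs are textbook facts: the Riesz and Gelfand representation theorems, the Krein–Milman theorem, the mean ergodic theorem, and the Ellis–Numakura lemma.

As in [KMRR26], we choose the elements of $B$ one at a time, keeping an average over arithmetic progressions positive. This average is a function defined only almost everywhere, yet it has to be evaluated at a prescribed point representing the integer $0$. Earlier proofs use nilsystems for this purpose. We work instead on the Gelfand spectrum of $L^\infty$, where the average is automatically continuous, and we let an idempotent ultrafilter stand in for $0$. Unique ergodicity of nilsystems is replaced by Lemma 1, whose proof takes a few lines.

Our functional $\tau_x$ plays the role of the Hall–Petresco measure in [HR]. The use of an idempotent comes from the Auslander–Ellis theorem on proximality. Frantzikinakis [Fr] previously exploited the fact that multiple correlation sequences share the averaging properties of nilsequences.

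### Conventions

All functions are real-valued. A *mean* on a set $I$ is a positive linear functional $M$ on $\ell^\infty(I)$ with $M(1)=1$. We write $M_t f(t)$ for $M(f)$. Limits along ultrafilters are means. A mean on $\mathbb Z^d$ is *invariant* if it is translation invariant.

For a bounded family $(\xi_t)$ in a Hilbert space, $M_t\xi_t$ is the vector satisfying $\langle M_t\xi_t,\eta\rangle=M_t\langle\xi_t,\eta\rangle$ for all $\eta$. We fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$.

## 2. A correlation has only one mean

Let $\mathcal A$ be a unital algebra of bounded functions on a set $\Omega$, and let $\nu$ be a positive linear functional on $\mathcal A$ with $\nu(1)=1$. Let $S_1,\dots,S_s$ be commuting actions of $\mathbb Z^d$ on $\Omega$ that preserve $\mathcal A$ and $\nu$. Trivial actions are allowed. For $f_1,\dots,f_s\in\mathcal A$, we call
$$
c(n)=\nu\Big(\prod_{j=1}^s S_j^nf_j\Big),\qquad n\in\mathbb Z^d,
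$$
a *correlation of length $s$*. Correlations have two closure properties.

**(C1)** *A product of two correlations is a correlation.* Use $\Omega\times\Omega'$, the algebra spanned by the functions $f\otimes f'$, and the functional $\nu\otimes\nu'$.

**(C2)** *If $f_{j,t}\in\mathcal A$ $(t\in I)$ are uniformly bounded and $M$ is any mean on $I$, then $n\mapsto M_t\,\nu\big(\prod_{j=1}^sS_j^nf_{j,t}\big)$ is a correlation of length $s$.* Use the algebra of bounded functions $F$ on $I\times\Omega$ with $F(t,\cdot)\in\mathcal A$ for all $t$, the functional $M_t\,\nu(F(t,\cdot))$, and the given actions on the second coordinate.

**Lemma 1.** *All invariant means on $\mathbb Z^d$ take the same value on a given correlation.*

This is a form of the convergence theorem of Tao [T] and Austin [A1]. The proof below distils an idea of Walsh [W] and Austin [A2].

*Proof.* We use induction on the length $s$. A correlation of length $1$ is constant. For $s\ge2$, work in the Hilbert space obtained from $\mathcal A$ with $\langle f,g\rangle=\nu(fg)$. Put
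$$
\xi_n=S_s^{-n}\prod_{j<s}S_j^nf_j,\qquad\text{so that}\qquad c(n)=\langle\xi_n,f_s\rangle .
$$
Let $M,M'$ be invariant means, and put $\xi=M_n\xi_n$ and $\xi'=M'_n\xi_n$. For each $n$, invariance of $M$ gives
$$
\langle\xi_n,\xi\rangle=M_h\langle\xi_n,\xi_{n+h}\rangle=M_h\,\nu\Big(\prod_{j<s}S_j^n\big(f_j\cdot S_s^{-h}S_j^hf_j\big)\Big).
$$
By (C2), this is a correlation of length $s-1$ in $n$. So $M$ and $M'$ agree on it, that is, $\langle\xi,\xi\rangle=\langle\xi',\xi\rangle$. By symmetry, $\langle\xi',\xi'\rangle=\langle\xi,\xi'\rangle$. Hence $\xi=\xi'$, and $M(c)=M'(c)$. ∎

We record two consequences, valid for every linear combination $c$ of correlations.

**(E1)** *Iterated invariant means of $c$ may be taken in any order.* Indeed, each order defines an invariant mean on $\mathbb Z^d$.

**(E2)** *The averages of $c$ over cubes of side $H$ converge to its mean as $H\to\infty$, uniformly in the position of the cube.* Otherwise an ultrafilter limit of averages over bad cubes would be an invariant mean with a different value.

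Let $\mathcal C$ be the linear span of the correlations on $\mathbb Z$. It is translation invariant, contains the constants, and is an algebra by (C1).

## 3. The setting

Throughout Sections 3–5, fix $\ell\ge1$ and an extreme point $m$ of the weak-\* compact convex set of invariant means on $\mathbb Z$.

### The space

Let $\beta\mathbb Z$ be the space of ultrafilters on $\mathbb Z$. Since $\ell^\infty(\mathbb Z)=C(\beta\mathbb Z)$, the mean $m$ is a shift-invariant Radon probability measure on $\beta\mathbb Z$. It is ergodic because it is extreme.

By Gelfand's theorem, we may identify $L^\infty(m)$ with $C(X)$ for a compact Hausdorff space $X$. The shift becomes a homeomorphism $T$ of $X$, and we write $Tf=f\circ T$. The measure $m$ becomes a Radon probability measure $\mu$ on $X$. It has full support, since every nonzero nonnegative element of $L^\infty(m)$ has positive integral. It is ergodic, since $L^2(\mu)=L^2(m)$.

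For $f\in\ell^\infty(\mathbb Z)$, let $\hat f$ be its image in $C(X)$. Changing finitely many values of $f$ does not change $\hat f$. For each $x\in X$, the map $f\mapsto\hat f(x)$ is multiplicative, so it is the limit along an ultrafilter $\pi(x)$. The map $\pi\colon X\to\beta\mathbb Z$ is continuous and commutes with the shift, so
$$
\hat f(T^bx)=\lim_{t\to\pi(x)}f(b+t).\tag{1}
$$

### The base point

The operation $p+q=\lim_{n\to p}(n+q)$ on $\beta\mathbb Z$ is associative and continuous in $p$. The set $\pi(X)$ is compact and shift invariant, so it is closed under this operation. The Ellis–Numakura lemma says that a nonempty compact Hausdorff semigroup whose operation is continuous in one variable contains an idempotent [HS]. So we may fix $o\in X$ with $\pi(o)+\pi(o)=\pi(o)$.

Put $f^*(b)=\hat f(T^bo)$. The map $f\mapsto f^*$ is a unital algebra homomorphism of $\ell^\infty(\mathbb Z)$ that commutes with translations. By (1) and idempotency, $f^{**}=f^*$. Define an invariant mean $\mathbb E$ on $\mathbb Z$ by $\mathbb E f=m(f^*)$. Since $(f^*g)^*=(fg)^*$, we have
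$$
\mathbb E_b\,\hat f(T^bo)\,g(b)=\mathbb E_b\,f(b)\,g(b)\qquad\text{for all }f,g\in\ell^\infty(\mathbb Z).\tag{2}
$$
This is the sense in which $o$ stands in for $0$.

### The functional

Let $\mathcal B$ be the algebra of uniformly bounded sequences $F=(F_n)_{n\in\mathbb Z}$ in $C(X)$, with $T$ acting termwise. We regard an element of $C(X)$ as a constant sequence. We regard a bounded scalar sequence as a sequence of constant functions, and as such it is fixed by $T$.

Since $C(X)=L^\infty(m)$ is the dual of $L^1(m)$, each $F\in\mathcal B$ has a unique *weak mean* $\tau(F)\in C(X)$ satisfying
$$
\int g\,\tau(F)\,d\mu=\mathbb E_n\int gF_n\,d\mu\qquad\text{for all }g\in C(X).
$$
Write $\tau_x(F)$ for the value of $\tau(F)$ at $x$. This need not equal $\mathbb E_nF_n(x)$.

Directly from the definition, $\tau$ is linear and positive, and it commutes with $T$ and with multiplication by elements of $C(X)$. It is unchanged when $(F_n)$ is replaced by $(F_{n+1})$, and it sends a scalar sequence $a$ to the constant $\mathbb Ea$.

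Call $G\in\mathcal B$ a *progression product* if $G_n=\prod_{i=1}^{\ell}T^{in}g_i$ for some $g_1,\dots,g_\ell\in C(X)$. Progression products are closed under multiplication and under $T$.

## 4. Four lemmas

**Lemma 2.** *If $V\in\mathcal B$, $G$ is a progression product and $x\in X$, then $b\mapsto\tau_x(V\cdot T^bG)$ is a correlation.*

*Proof.* We rescale time so that, on each factor of $G$, the map $T$ becomes a power of the time shift $(SF)_n=F_{n+1}$. Put $q=\ell!$ and view $\mathcal B$ as an algebra of functions on $\mathbb Z\times X$. The functional
$$
\nu(F)=\frac1q\sum_{j=0}^{q-1}\tau_x\big((F_{qn+j})_{n}\big)
$$
is positive, normalized and $S$-invariant. Put $F^{(i)}_n=T^{\lfloor in/q\rfloor}g_i$, so that $S^{q/i}F^{(i)}=TF^{(i)}$. Put $W_n=qV_{n/q}$ if $q\mid n$, and $W_n=0$ otherwise. Then
$$
\tau_x(V\cdot T^bG)=\nu\Big(W\prod_{i=1}^{\ell}S^{(q/i)b}F^{(i)}\Big),
$$
which is a correlation in $b$. ∎

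Call $e\in C(X)$ *regular* if the sequence $b\mapsto e(T^bx)$ lies in $\mathcal C$ for every $x\in X$. The regular functions form a $T$-invariant unital algebra. It contains:

- $\hat c$ for every $c\in\mathcal C$, by (1) and (C2);
- $\tau(aG)$ for every bounded scalar sequence $a$ and progression product $G$, by Lemma 2.

**Lemma 3.** *If $e$ is regular, then $e^H=\frac1H\sum_{h=1}^HT^he$ converges uniformly to $\int e\,d\mu$. In particular, $\mathbb E_b\,e(T^bx)=\int e\,d\mu$ for every $x\in X$.*

*Proof.* Since $\mu$ is ergodic and has full support, almost every orbit meets any given nonempty open set. So there is a point $y$ whose orbit meets each nonempty set of the form $\{\alpha<e^H<\beta\}$, with $H\in\mathbb N$ and $\alpha,\beta\in\mathbb Q$. For each $H$, the values $e^H(T^by)$, $b\in\mathbb Z$, are then dense in $e^H(X)$.

By (E2), $e^H(T^by)$ converges to a constant, uniformly in $b$. Hence $e^H$ converges to that constant uniformly on $X$, and integration identifies the constant. Finally, $\mathbb E_b\,e(T^bx)=\mathbb E_b\,e^H(T^bx)$ for all $H$. ∎

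**Lemma 4.** *Let $e$ be regular, let $G$ be a progression product, and put $v(n)=\int eG_n\,d\mu$. Then for all $V\in\mathcal B$ and $x\in X$,*
$$
\mathbb E_b\ e(T^bx)\,\tau_x(V\cdot T^bG)=\tau_x(vV).
$$

*Proof.* We may assume $|V|\le1$. Put $Q=eG-v$. The difference of the two sides is $D=\mathbb E_b\,\tau_x(V\cdot T^bQ)$. By invariance of $\mathbb E$, we may replace $Q$ here by $Q^H=\frac1H\sum_{h=1}^HT^hQ$. The Cauchy–Schwarz inequality then gives
$$
D^2\le\mathbb E_b\,\rho_H(T^bx),\qquad\text{where }\rho_H=\tau\big((Q^H)^2\big).
$$
Expanding the square writes $\rho_H$ as a linear combination of functions $e'\,\tau(aG')$. Here $e'$ is a product of at most two translates of $e$, $a$ is a scalar sequence, and $G'$ is a progression product. So $\rho_H$ is regular, and Lemma 3 gives
$$
D^2\le\int\rho_H\,d\mu=\mathbb E_n\|Q_n^H\|_{L^2(\mu)}^2=\frac1{H^2}\sum_{h,h'=1}^H\mathbb E_n\,c(h,h',n),
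$$
where
$$
c(h,h',n)=\int T^h(eG_n)\,T^{h'}(eG_n)\,d\mu-v(n)^2 .
$$
The function $c$ is a difference of two correlations on $\mathbb Z^3$. By (E1), we may exchange $\mathbb E_n$ with the invariant mean $\lim_{H\to\mathcal U}H^{-2}\sum_{h,h'=1}^H$. Therefore
$$
D^2\le\mathbb E_n\lim_{H\to\mathcal U}\|Q_n^H\|_{L^2(\mu)}^2 .
$$
For each $n$ we have $\int Q_n\,d\mu=0$, so the inner limit is $0$ by the mean ergodic theorem. ∎

We will use the elementary inequalities
$$
t(1-t)^r\le 1/r\qquad\text{and}\qquad 1\le(1-t)^r+rt\qquad(0\le t\le1,\ r\in\mathbb N).\tag{3}
$$

**Lemma 5.** *Let $P\in\mathcal B$ satisfy $0\le P\le1$, and put $w(n)=\int P_n\,d\mu$. If $\tau_x(P)>0$, then $\tau_x(wP)>0$.*

*Proof.* Put $d_r=\tau\big((1-w)^rP\big)\in C(X)$ and $a_r=\mathbb E\big((1-w)^r\big)$. For $r\le s$ we have
$$
0\le d_r-d_s\le a_r-a_s .
$$
The numbers $a_r\ge0$ decrease, so $d_r$ converges uniformly to a continuous function $d\ge0$. By (3), $\int d_r\,d\mu=\mathbb E\big(w(1-w)^r\big)\le1/r$. Since $\mu$ has full support, $d=0$.

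By (3) again, $\tau_x(P)\le d_r(x)+r\,\tau_x(wP)$. Now choose $r$ with $d_r(x)<\tau_x(P)$. ∎

## 5. Constructing the set $B$

Given sets $E_1,\dots,E_\ell\subset\mathbb N$, put
$$
f_i=\widehat{1_{E_i}},\qquad P_n=\prod_{i=1}^{\ell}T^{in}f_i .\tag{4}
$$
Call the tuple $(E_1,\dots,E_\ell)$ *good* if $\tau_o(P)>0$. For $b\in\mathbb N$, its *$b$-refinement* is the tuple
$$
\big(E_1\cap(E_2-b),\ \dots,\ E_{\ell-1}\cap(E_\ell-b),\ E_\ell\big).
$$

**Proposition 6.** *If $(E_1,\dots,E_\ell)$ is good, then its $b$-refinement is good for infinitely many $b\in E_1$.*

*Proof.* Put
$$
G_n=\prod_{i=1}^{\ell-1}T^{in}f_{i+1},\qquad\psi(b)=\tau_o(P\cdot T^bG)\in[0,1].
$$
The $b$-refinement is good exactly when $\psi(b)>0$. Suppose that $\psi(b)=0$ for all but finitely many $b\in E_1$.

Fix $r\in\mathbb N$ and put $\chi=(1-\psi)^r$. By Lemma 2, $\psi\in\mathcal C$. So $\chi\in\mathcal C$, and $\hat\chi$ is regular. By our assumption, $\chi\ge1_{E_1}$ outside a finite set, so $\hat\chi\ge f_1$. Since $T^n(f_1G_n)=P_n$, it follows that
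$$
v(n):=\int\hat\chi\,G_n\,d\mu\ \ge\ \int f_1G_n\,d\mu=\int P_n\,d\mu=:w(n).
$$
Applying Lemma 4, then (2), then (3), we obtain
$$
\tau_o(wP)\le\tau_o(vP)=\mathbb E_b\,\hat\chi(T^bo)\,\psi(b)=\mathbb E_b\,(1-\psi(b))^r\,\psi(b)\le\frac1r .
$$
As $r$ is arbitrary, $\tau_o(wP)=0$. This contradicts Lemma 5. ∎

**Proposition 7.** *If $(E_1,\dots,E_\ell)$ is good, then there is an infinite $B\subset\mathbb N$ with $B^{\oplus i}\subset E_i$ for all $i\le\ell$.*

*Proof.* Put $E^0=(E_1,\dots,E_\ell)$. By Proposition 6, we can choose $b_1<b_2<\cdots$ and good tuples $E^1,E^2,\dots$ such that $b_j\in E_1^{j-1}$ and $E^j$ is the $b_j$-refinement of $E^{j-1}$. Each $E_i^j$ decreases with $j$. We claim that
$$
b_{j_1}+\dots+b_{j_i}\in E_i^{j_1-1}\qquad\text{whenever } i\le\ell\text{ and }j_1<\dots<j_i .
$$
For $i=1$ this is the choice of $b_{j_1}$. For $i>1$, induction gives
$$
b_{j_2}+\dots+b_{j_i}\in E_{i-1}^{j_2-1}\subset E_{i-1}^{j_1}\subset E_i^{j_1-1}-b_{j_1}.
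$$
This proves the claim, so $B=\{b_1,b_2,\dots\}$ works. ∎

## 6. Proof of Theorem A

It remains to choose $m$ so that the uniform sets give a good tuple. Define an invariant mean on $\mathbb Z$ by
$$
m_0(f)=\lim_{N\to\mathcal U}\frac1{|\Phi_N|}\sum_{n\in\Phi_N}f(n).
$$
In this section, $T$ also denotes the shift on $\ell^\infty(\mathbb Z)$, unmarked norms and inner products are those of $L^2(m_0)$, and $M$ is any invariant mean on $\mathbb Z$.

Uniformity enters only through the standard generalized von Neumann inequality [HK05, L]. We include its proof.

**Lemma 8.** *Let $k\ge2$, let $\ell_1,\dots,\ell_k$ be distinct nonzero integers, and let $\phi_1,\dots,\phi_k\colon\mathbb Z\to[-1,1]$. If $\|\phi_1\|_{U^k(\Phi)}=0$, then $M_n\prod_{i=1}^kT^{\ell_in}\phi_i=0$ in $L^2(m_0)$.*

*Proof.* Put $\xi_n=\prod_iT^{\ell_in}\phi_i$. We first show, for all $k\ge1$ and all $\phi_i$ bounded by $1$, that
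$$
\|M_n\xi_n\|^{2^k}\le M_{h_1}\cdots M_{h_k}\,m_0(\Delta_{a_1h_1}\cdots\Delta_{a_kh_k}\phi_1),\tag{5}
$$
where the $a_j$ are nonzero integers depending only on the $\ell_i$. By (E1),
$$
\|M_n\xi_n\|^2=M_nM_h\langle\xi_n,\xi_{n+h}\rangle=M_hM_n\,m_0\Big(\prod_{i=1}^kT^{\ell_in}\Delta_{\ell_ih}\phi_i\Big).
$$
For $k=1$ this is (5), with equality. For $k>1$, translate by $-\ell_kn$ inside $m_0$ and apply Cauchy–Schwarz to get
$$
\|M_n\xi_n\|^2\le M_h\Big\|M_n\prod_{i<k}T^{(\ell_i-\ell_k)n}\Delta_{\ell_ih}\phi_i\Big\|.
$$
Raise this to the power $2^{k-1}$. Jensen's inequality and the inductive hypothesis give (5).

Now let $k\ge2$. We remove the coefficients $a_j$ one at a time. If $g\ge0$ is a correlation on $\mathbb Z$ and $a\ne0$, then
$$
M_h\,g(ah)\le|a|\,M_h\,g(h),\tag{6}
$$
because by (E2) both means are limits of averages over $[-H,H]$.

To remove $a_j$, use (E1) to put some other variable innermost and $h_j$ next. The innermost mean is nonnegative, by the case $k=1$ of (5). By (C2), it has the form $g(a_jh_j)$ for a correlation $g\ge0$, so (6) applies.

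After $k$ such steps, (C2) and (E2) let us replace each mean by a Cesàro limit. Thus the right side of (5) is at most $|a_1\cdots a_k|\,\|\phi_1\|_{U^k(\Phi)}^{2^k}=0$. ∎

*Proof of Theorem A.* Let $\ell=\max_i\ell_i$. Put $E_{\ell_i}=A_i$, and put $E_j=\mathbb N$ for the other indices $j\le\ell$. Let $\delta_i$ be the density of $A_i$ along $\Phi$, and set
$$
\delta=\prod_{i=1}^k\delta_i>0,\qquad \eta_n=\prod_{j=1}^{\ell}T^{jn}1_{E_j}-\delta,\qquad D_N=\frac1N\sum_{n=1}^N\eta_n .
$$

*Step 1: $m_0(D_N^2)\to0$.* Every translate of $1_{\mathbb N}$ equals $1$ in $L^2(m_0)$. Write $1_{A_i}=\delta_i+(1_{A_i}-\delta_i)$ and expand the product. Every term other than $\delta$ contains a translate of some $1_{A_i}-\delta_i$. So Lemma 8, after reordering the factors, gives $M_n\eta_n=0$.

The function $\langle\eta_n,\eta_{n'}\rangle$ is a linear combination of correlations on $\mathbb Z^2$. Hence, by (E2),
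$$
m_0(D_N^2)\longrightarrow M_nM_{n'}\langle\eta_n,\eta_{n'}\rangle=0 .
$$

*Step 2: passing to an extreme mean.* Choose $N_1<N_2<\cdots$ with $\sum_jm_0(D_{N_j}^2)<\infty$. On the compact convex set of invariant means, the function
$$
m\longmapsto\sum_jm(D_{N_j}^2)\in[0,\infty]
$$
is affine and lower semicontinuous, and it is finite at $m_0$. Its minimizers therefore form a nonempty closed face. By the Krein–Milman theorem, this face contains an extreme invariant mean $m$. For this mean, $m(D_{N_j}^2)\to0$.

*Step 3: the tuple is good.* Apply Sections 3–5 with this $m$, and define $P$ by (4). For $g\in C(X)$, the sequence $n\mapsto\int gP_n\,d\mu$ is a correlation. By (E2) and Step 2,
$$
\int g\,(\tau(P)-\delta)\,d\mu=\lim_{j\to\infty}\int g\,\widehat{D_{N_j}}\,d\mu=0 .
$$
So the continuous function $\tau(P)$ equals $\delta$ everywhere. In particular $\tau_o(P)>0$, and Proposition 7 gives the required set $B$. ∎

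## 7. The density finite sums theorem

Proposition 7 also yields the main theorem of [KMRR26]. Only here do we use Furstenberg's multiple recurrence theorem [Fu]: if $T$ preserves a probability measure $\mu$ and $\mu(Y)>0$, then for every $\ell$,
$$
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\big(T^{-n}Y\cap\dots\cap T^{-\ell n}Y\big)>0 .
$$

**Corollary B** (Kra, Moreira, Richter and Robertson). *If $A\subset\mathbb N$ has positive upper Banach density and $\ell\in\mathbb N$, then there are $t\in\mathbb N$ and an infinite $B\subset\mathbb N$ with $B^{\oplus i}\subset A-t$ for all $i\le\ell$.*

*Proof.* Some invariant mean is positive on $1_A$, so by Krein–Milman some extreme invariant mean $m$ is too. Define $P$ by (4), with every $E_i$ equal to $A$. Multiple recurrence and (E2) give $\int\tau(P)\,d\mu>0$.

The function $\tau(P)$ is regular, so Lemma 3 gives $t\in\mathbb N$ with $\tau_o(T^tP)=\tau(P)(T^to)>0$. This says that the tuple whose entries all equal $(A-t)\cap\mathbb N$ is good. Apply Proposition 7. ∎
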